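\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Spectral moments of Bures-Hall $\beta$-ensemble:\\ existence and minimal order of recurrence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Huang and Wei found a recurrence relation in $k$ for the $k$-th spectral moment of the complex Bures-Hall ensemble, with coefficients polynomial in $k$ and in the parameters. We determine all Dyson indices $\beta>0$ for which such a relation exists. It exists if and only if $\beta$ is rational. For $\beta=2p/q$ with $p,q$ coprime, its minimal order is exactly $\binom{p+2}{2}\binom{q+2}{2}-(p+1)(q+1)-1$, and it is valid for complex $k$. In particular, the known relation is the shortest possible, and the real and quaternion ensembles have minimal order eleven. The starting point is a product formula for averages of Jack polynomials. As an application, we obtain the average quantum purity for every $\beta$.
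\end{abstract}

\noindent{\it Keywords}: Bures-Hall ensemble, Jack polynomials, quantum purity, random matrix theory, recurrence relations, spectral moments

\section{Introduction}
The spectral moments $\E[\mathrm{Tr}\,X^k]$ of an $m\times m$ random matrix $X$ sometimes satisfy a linear recurrence in $k$ whose form does not depend on $m$. The first example is due to Harer and Zagier~\cite{HZ}. Relations for the Gaussian, Laguerre and Jacobi ensembles with $\beta=1,2,4$ were obtained in~\cite{HT,Ledoux,CMOS,RF}, and~\cite{RF} also treats the Gaussian ensembles with $\beta=2/3$ and $6$. In this work we decide for which $\beta$ the Bures-Hall ensemble has such a relation, and we find its minimal order.

For the complex Bures-Hall ensemble, the mean von Neumann entropy and purity were conjectured by Sarkar and Kumar~\cite{SK} and proved by Wei~\cite{Wei}. Wei, Huang and Wei~\cite[Theorem 1]{WHW} recovered both from a relation between the moments of orders $k-2$, $k$, $k+2$. Huang, Wei, Wei and Forrester~\cite{HWWF} then derived difference equations in $m$, and jointly in $m$ and $k$, which imply that relation. These are the closest earlier results. They rest on the Pfaffian structure at $\beta=2$~\cite{FK}. Other values of $\beta$ appear in the study of normalization constants~\cite{SZ}, of real random states~\cite{OSZ}, and of the purity at large $m$~\cite{BN}. We know of no earlier moment recurrence for $\beta\neq2$.

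Our strategy is to replace correlation kernels by sums over partitions. We first evaluate the average of a Jack polynomial, in analogy with Kadell's integral~\cite{Kadell}. The answer resembles a degeneration of the Kawanaka-type integrals of Rains~\cite{Rains}, but we prove it directly. We then derive discrete loop equations in the manner of~\cite{Nekrasov,BGG}. For rational $\beta$ they close, because the sums vanish on an ideal studied by Sergeev and Veselov~\cite{SV}. The lower bound comes from a scaling limit that produces Virasoro conformal blocks. There we use the poles at degenerate weights, an idea that goes back to Zamolodchikov~\cite{Zam}.

The ensemble is defined as follows. For $\beta>0$ and $\alpha>-1$, the unconstrained Bures-Hall $\beta$-ensemble has density proportional to
\begin{equation}\label{BH}
\prod_{1\le i<j\le m}\frac{|x_i-x_j|^{\beta}}{(x_i+x_j)^{\beta/2}}\prod_{i=1}^m x_i^{\alpha}e^{-x_i},\qquad x_i>0 .
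\end{equation}
Write $R_k=\sum_ix_i^k$ and $\kappa(R_k)=\E[R_k]$. By homogeneity, $R_1$ is gamma distributed with shape
\[
d=m(\alpha+1)+\beta m(m-1)/4
\]
and is independent of the normalized eigenvalues $x_i/R_1$. For $\alpha=-1/2$ and $\beta=1,2,4$, the latter form the spectrum of a real, complex or quaternion state drawn from the Bures measure~\cite{SZ}.

A \emph{uniform recurrence of order $N$} is an identity
\begin{equation}\label{rec}
\sum_{i=0}^{N}g_i(k,m,\alpha)\,\kappa(R_{k+i})=0,\qquad g_i\in\C[k,m,\alpha],\quad g_0g_N\neq0,
\end{equation}
valid for all $m\ge1$, all $\alpha>-1$ and all integers $k$ beyond a fixed bound. The relation of~\cite{WHW} has order $4$ in this sense. Our main result, Theorem~\ref{main}, states that (\ref{rec}) exists exactly when $\beta=2p/q$ is rational, and that for coprime $p,q$ its least order is
\begin{equation}\label{order}
N(p,q)=\binom{p+2}{2}\binom{q+2}{2}-(p+1)(q+1)-1 .
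\end{equation}

Section~\ref{sec:theory} proves this result. The recurrence is constructed in Sections~\ref{sec:jack} and~\ref{sec:exist}, and Sections~\ref{sec:limit} and~\ref{sec:min} show that nothing shorter exists. Section~\ref{sec:app} gives the applications.

\section{Jack polynomial averages and recurrence relation for spectral moments}\label{sec:theory}
\subsection{Averages of Jack polynomials}\label{sec:jack}
We use the parameters
\[
\theta=\beta/2,\qquad \epsilon=1-\theta,\qquad a=\alpha+1,\qquad \sigma=a-\theta/2,\qquad \mu=\sigma+\theta m,
\]
so that $d=(\mu^2-\sigma^2)/2\theta$. Put $K=\C(\sigma,\mu)$, $\Lambda=\C[R_1,R_2,\dots]$ and
\[
\ell_n=\sum_ix_i^{n+1}\partial_i,\qquad A_i=\sum_{j\ne i}\frac1{x_i-x_j},\qquad B_i=\sum_{j\ne i}\frac1{x_i+x_j}.
\]

We first recall standard facts~\cite{Mac,BF,OO} on the monic Jack polynomials $P_\lambda$ of parameter $1/\theta$. The box in row $i$ and column $j$ has content $j-1-\theta(i-1)$, and we call $\mu$ plus the content its \emph{position}. With products over the boxes of $\lambda$, let
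\[
[y]_\lambda=\prod(y+\text{content}),\quad h_\lambda=\prod(\text{arm}+\theta\,\text{leg}+\theta),\quad h'_\lambda=\prod(\text{arm}+\theta\,\text{leg}+1).
\]
Then $P_\lambda(1^m)=[\theta m]_\lambda/h_\lambda$. With $\Omega_\lambda=P_\lambda/P_\lambda(1^m)$,
\begin{equation}\label{G}
G:=\prod_i(1-x_i/x)^w=\sum_\lambda\frac{[-w]_\lambda}{h'_\lambda}P_\lambda\,x^{-|\lambda|}=:\sum_\lambda G_\lambda\Omega_\lambda\,x^{-|\lambda|}.
\end{equation}
Let $l_i=\lambda_i+\theta(m-i)$ and $\psi_i^\pm=\prod_{j\ne i}(l_i-l_j\pm\theta)/(l_i-l_j)$. Let $\lambda^{\pm i}$ be $\lambda$ with a box added to or removed from row $i$. The Pieri formulas are
\begin{equation}\label{pieri}
R_1\Omega_\lambda=\sum_i\psi_i^+\Omega_{\lambda^{+i}},\qquad \ell_{-1}\Omega_\lambda=\sum_il_i\psi_i^-\Omega_{\lambda^{-i}}.
\end{equation}
The added box has position $\zeta_i=l_i+\sigma+\theta$. For $\nu=\lambda^{+i}$ and $\omega=\mu+w$,
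\begin{equation}\label{Gbal}
G_\lambda\,(\zeta_i-\omega)\,\psi_i^+(\lambda)=G_\nu\,l_i(\nu)\,\psi_i^-(\nu).
\end{equation}
These coefficients are encoded by
\begin{equation}\label{Y}
Y_\lambda(z)=(z-\sigma)\prod_{i=1}^m\frac{z-\zeta_i}{z-\zeta_i+\theta}=(z-\mu)\prod_{\zeta}\frac{(z-\zeta-1)(z-\zeta+\theta)}{(z-\zeta)(z-\zeta-\epsilon)},
\end{equation}
where $\zeta$ runs over the positions of the boxes of $\lambda$. Indeed,
\begin{equation}\label{res}
\theta\psi_i^+=\operatorname*{Res}_{z=\zeta_i}\frac{z-\sigma}{Y_\lambda(z)},\qquad -\theta l_i\psi_i^-=\operatorname*{Res}_{z=\zeta_i-1}Y_\lambda(z+\epsilon).
\end{equation}

\begin{lemma}\label{lem:W}
Let $W=\prod_{i<j}(x_i+x_j)^{-\theta}$ and, for $n\ge0$,
\[
\mathcal E_n=\sum_ix_i^{2n}\big(x_i\partial_i^2+(2\theta x_iA_i+\rho_n)\partial_i\big),\qquad \rho_n=n(1+\theta)+\epsilon/2 .
\]
Then $U_n=W^{-1}\mathcal E_nW$ is a sum, over pairs and triples of variables, of fixed homogeneous polynomials of degree $2n-1$. In particular $U_0=0$.
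\end{lemma}
\begin{proof}
A pair and a triple contribute, respectively,
\begin{gather*}
\theta(\theta+1)\frac{x_1^{2n+1}+x_2^{2n+1}}{(x_1+x_2)^2}-2\theta^2\frac{x_1^{2n+1}-x_2^{2n+1}}{x_1^2-x_2^2}-\theta\rho_n\frac{x_1^{2n}+x_2^{2n}}{x_1+x_2},\\
2\theta^2\sum_{\rm cyclic}x_1^{2n+1}\Big(\frac1{(x_1+x_2)(x_1+x_3)}-\frac1{(x_1-x_2)(x_1+x_3)}-\frac1{(x_1+x_2)(x_1-x_3)}\Big).
\end{gather*}
All poles are at most simple. Symmetry excludes a pole at $x_1=x_2$, and substitution shows that the residues at $x_2=-x_1$ vanish.
\end{proof}

\begin{proposition}\label{prop:jack}
For all $\theta>0$ and $a>0$, the average $E_\lambda=\E[\Omega_\lambda]$ is
\begin{equation}\label{jack}
E_\lambda=\prod_i\big(a+\theta(m-i)\big)_{\lambda_i}\prod_{i<j}\frac{\big(2a+\theta(2m-i-j)\big)_{\lambda_i+\lambda_j}}{\big(2a+\theta(2m-i-j+1)\big)_{\lambda_i+\lambda_j}} .
\end{equation}
Consequently, with $\Psi_\lambda$ rational in $\mu,\theta$ and independent of $\sigma$,
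\begin{equation}\label{ratio}
\frac{E_{\lambda^{+i}}}{E_\lambda}=-\frac{\zeta_i(\zeta_i+\sigma)}{Y_\lambda(-\zeta_i)},\qquad \E[P_\lambda]=[\mu-\sigma]_\lambda[\mu+\sigma]_\lambda\Psi_\lambda(\mu).
\end{equation}
\end{proposition}
\begin{proof}
Formula (\ref{jack}) implies (\ref{ratio}) by adding one box at a time. We prove (\ref{jack}) by induction on $m$, the cases $m=0,1$ being clear.

First let $0<\theta<1$ and $a=\epsilon/2$. The operator $\mathcal E_0$ is symmetric for the weight $\prod|x_i-x_j|^{2\theta}\prod x_i^{a-1}$, and by~\cite{BF},
\[
\mathcal E_0\Omega_\lambda=\sum_il_i(l_i+a-1)\psi_i^-\Omega_{\lambda^{-i}}.
\]
For $W_\delta=W^{1-\delta/\theta}$, Lemma~\ref{lem:W} and the chain rule give $\mathcal E_0W_\delta=-\delta(\theta-\delta)W_\delta\sum_ix_iB_i^2$. Apply Green's formula to $W_\delta$ and $e^{-R_1}\Omega_\lambda$ with $\delta>0$. The region where $n\ge2$ variables are below $\varepsilon$ has mass $O(\varepsilon^{na+(\theta+\delta)n(n-1)/2})=o(\varepsilon)$, so there are no boundary terms.

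Now let $\delta\to0$. The triple terms of $\sum x_iB_i^2$ remain integrable, since $3a+3\theta>1$, and so drop out. The pair terms are $1/(x_i+x_j)$. Since $2a+\theta=1$, each produces the measure $\delta y^{\delta-1}dy$ in $y=x_i+x_j$, which concentrates at $y=0$. Using $\E[R_1\Omega_\lambda]=(d+|\lambda|)E_\lambda$, we obtain
\begin{equation}\label{down}
\Big(\sum_il_i\Big)E_\lambda=\sum_il_i(l_i+a-1)\psi_i^-E_{\lambda^{-i}}+C\,\E'[\Omega_\lambda(\,\cdot\,,0,0)].
\end{equation}
Here $\E'$ has parameters $(m-2,a+2\theta)$, and $\lambda=\emptyset$ gives $C=\theta\binom m2$. This recursion determines all $E_\lambda$.

To check that (\ref{jack}) solves it, put $a_i=a+l_i$ with $a$ free. Summing the residues in $y$ of $\prod_j\frac{y-(a_j+\theta-1/2)^2}{y-(a_j-1/2)^2}$ gives
\[
\sum_i\Big(a_i-\frac\epsilon2\Big)\psi_i^-\prod_{j\ne i}\frac{a_i+a_j+\theta-1}{a_i+a_j-1}=\sum_i\Big(a_i-\frac\epsilon2\Big).
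\]
Let $a\to\epsilon/2$. The terms for which $\lambda^{-i}$ is a partition become the sum on the right of (\ref{down}), evaluated with (\ref{jack}) and divided by $E_\lambda$. The others vanish, except for $i=m$ when $\lambda_{m-1}=0$. That term tends to
\[
\theta\prod_{j\le m-2}\frac{l_j+\theta}{l_j-\theta}=C\,\frac{[\theta(m-2)]_\lambda[\theta m+1]_\lambda}{[\theta m]_\lambda[\theta(m-2)+1]_\lambda}.
\]
The two ensembles have the same $\mu$. By (\ref{ratio}) and the induction hypothesis, this is the last term of (\ref{down}) divided by $E_\lambda$. Hence (\ref{jack}) holds at $a=\epsilon/2$.

Adding full columns to $\lambda$ shows that the integral of $\Omega_\lambda$ against (\ref{BH}) is a constant times
\[
\prod_i\Gamma(a_i)\prod_{i<j}\frac{\Gamma(a_i+a_j)}{\Gamma(a_i+a_j+\theta)}
\]
whenever $a-\epsilon/2$ is a nonnegative integer. After division by $\Gamma(d+|\lambda|)$, both sides are polynomially bounded in $\operatorname{Re}a\ge\epsilon/2$. Carlson's theorem gives (\ref{jack}) for all $a$, and analyticity in $\theta$ removes the restriction $\theta<1$.
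\end{proof}

From now on, averages of elements of $\Lambda$ are regarded as elements of $K$. They give the true averages for every $m$ and generic $a$, a Zariski dense set of parameters. For example, $R_2=P_{(2)}-\frac{2\theta}{1+\theta}P_{(1,1)}$ gives
\begin{equation}\label{R2}
\kappa(R_2)=\frac{d\,(2\theta d+t^2+\epsilon t+\theta)}{2t},\qquad t=2\mu+\epsilon .
\end{equation}

\subsection{Loop equations and existence of the recurrence}\label{sec:exist}
Define functions $\pi_n$ of $\lambda$ by
\[
\ln\frac{Y_\lambda(z)}{z-\mu}=-\theta\sum_{n\ge1}\pi_nz^{-n-1},\qquad \pi_0=0 .
\]
Thus $\pi_1=|\lambda|$. Let $\A=\C[\sigma,\mu,\pi_1,\pi_2,\dots]$, with $\deg\pi_n=n$ and $\deg\sigma=\deg\mu=1$. Adding a box at position $z$ changes $\pi_n$ by a polynomial in $z$ of degree $n-1$. Let $g^\pm(z)$ be the result of adding or removing such a box in $g\in\A$. With expansions at $z=\infty$ and $n\ge0$, set
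\begin{align*}
\sM_{2n+2}\,g&=-\frac1{2\theta}[z^{-1}]\frac{z^{2n+1}(z^2-\sigma^2)(z^2-\omega^2)}{Y(z)Y(-z)}\,g,\\
\sN_{2n+2}\,g&=-\frac1{\theta}[z^{-1}]\,z^{2n}(z+\omega)Y(z+\epsilon)\,g^-(z),\\
\sM_{2n+3}\,g&=\frac1\theta[z^{-1}]\frac{(z+\frac\epsilon2)^{2n}(z+\frac12)(z-\frac\theta2)(z^2-\sigma^2)(z-\omega)}{Y(z)}\,g^+(z),\\
\sN_{2n+3}\,g&=\frac1{2\theta}[z^{-1}]\,(z+\tfrac\epsilon2)^{2n+1}Y(z+\epsilon)Y(-z)\,g .
\end{align*}

\begin{proposition}\label{prop:loop}
For $n\ge2$, $k\ge0$ and $g\in\A$,
\begin{equation}\label{loop}
\sum_{|\lambda|=k}G_\lambda E_\lambda\,(\sM_ng)(\lambda)=\sum_{|\nu|=k+1}G_\nu E_\nu\,(\sN_ng)(\nu).
\end{equation}
At $w=0$, up to terms of lower degree,
\begin{equation}\label{top}
\sM_ng=(\pi_{n+1}-\sigma^2\pi_{n-1})g+\cdots,\qquad \sN_ng=(\pi_n-\mu^2\pi_{n-2})g+\cdots.
\end{equation}
\end{proposition}
\begin{proof}
Let $\nu$ be $\lambda$ with a box added at position $\zeta$. By (\ref{Gbal}), (\ref{res}) and (\ref{ratio}),
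\[
G_\lambda E_\lambda\frac{\zeta(\zeta^2-\sigma^2)(\zeta-\omega)}{Y_\lambda(-\zeta)}\operatorname*{Res}_{z=\zeta}\frac1{Y_\lambda(z)}=G_\nu E_\nu\operatorname*{Res}_{z=\zeta}Y_\nu(z+\epsilon).
\]
For the index $2n+2$, multiply by $\zeta^{2n}(\zeta+\omega)g(\lambda)$. For the index $2n+3$, multiply by
\[
(\zeta+\tfrac\epsilon2)^{2n+1}Y_\nu(-\zeta)g(\nu)=\zeta^{-1}(\zeta+\tfrac\epsilon2)^{2n}(\zeta+\tfrac12)(\zeta-\tfrac\theta2)Y_\lambda(-\zeta)g(\nu).
\]
Sum over all pairs $(\lambda,\nu)$ and use the residue theorem. The functions defining $\sM_{2n+2}$ and $\sN_{2n+3}$ are odd under $z\mapsto-z$ and $z\mapsto-z-\epsilon$, respectively. Their reflected poles therefore double the sum, which accounts for the factors $1/2$. This proves (\ref{loop}).

Give $z$ degree one. Then $Y/(z-\mu)=1-\theta\sum\pi_nz^{-n-1}$ up to terms of degree at most $-2$. At $w=0$ the term $1$ contributes only polynomials in $z$, and the next term gives (\ref{top}).
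\end{proof}

Unless stated otherwise, $\sM_n$ and $\sN_n$ are now taken at $w=0$. For $k\ge1$ define $V_k(f)=-\partial_w\sum_{|\lambda|=k}G_\lambda E_\lambda f(\lambda)\big|_{w=0}$. Since $G_\lambda$ vanishes at $w=0$ for $\lambda\neq\emptyset$,
\begin{equation}\label{V}
V_k(1)=\frac{\kappa(R_k)}{k},\qquad V_k(\pi_1g)=kV_k(g),\qquad V_k(\sM_ng)=V_{k+1}(\sN_ng).
\end{equation}

Let $\theta=p/q$ with $p,q$ coprime. Let $\Pi$ be the rectangle with $q+1$ rows and $p+1$ columns, and let $I\subset\Lambda$ be the span of the $P_\nu$ with $\nu\supset\Pi$. For generic $\theta$ this span is the kernel of the substitution~\cite{SV}
\begin{equation}\label{super}
R_n\mapsto\sum_{j=1}^q\xi_j^n-\frac1\theta\sum_{i=1}^p\eta_i^n .
\end{equation}
By continuity in $\theta>0$, $I$ is an ideal, is killed by (\ref{super}), and is stable under $\ell_n$ for $n\ge1$.

The shifted Jack polynomial $P_\nu^*\in\A$ vanishes at $\lambda$ unless $\lambda\supset\nu$~\cite{KS,OO}. Its top-degree part is $P_\nu$ evaluated at $R_n=\sum_j\binom nj(-\mu)^{n-j}\pi_j$. The $P^*_\nu$ with $\nu\supset\Pi$ span an ideal $I^*$ over $\C[\sigma,\mu]$. Two corners of $\Pi$ have content zero, so $G_\lambda=O(w^2)$ for $\lambda\supset\Pi$. Hence
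\begin{equation}\label{VI}
V_k(I^*)=0 .
\end{equation}

Put $n_0=(p+1)(q+1)$. Let $\mathcal C$ be the set of nonzero numbers
\[
c=j-i/\theta\quad(0\le i\le p,\ 0\le j\le q),\qquad\text{and put}\quad n_c=(p+1-i)(q+1-j).
\]
Only $(0,0)$ and $(p,q)$ give zero, and the other values are distinct. Therefore $\sum_{c\in\mathcal C}n_c=N(p,q)$. Let $\iota:\Lambda\to\C[v,\tau]$ send $R_1$ to $v+\tau$ and every other $R_n$ to $v$. Write $\Lambda_D$, $I_D$ for the parts of degree $D$. Let $\mathfrak I$ be the ideal of polynomials that lie in $\iota(I_D)$ for all large $D$.

\begin{lemma}\label{lem:ideal}
{\rm(a)} The ideal $I+(R_3,R_4,\dots)$ contains $\Lambda_D$ for all $D\ge D_0$, for some $D_0$.

{\rm(b)} The ring $\C[v,\tau]/\mathfrak I$ is a direct sum of components at $v=c\in\mathcal C$ and at $v=0$. The component at $c$ is a quotient of $\C[\tau]/(\tau^{n_c})$. In the component at $0$ we have $v^2=v\tau=0$.
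\end{lemma}
\begin{proof}
The branching and Pieri rules give
\[
\iota(P_\Pi)=\sum_{n=0}^{n_0}\tau^nQ_n(v),\qquad Q_n(v)=\sum_{\nu\subset\Pi,\ |\nu|=n_0-n}C_\nu[\theta v]_\nu,\qquad C_\nu>0 .
\]
In particular $R_1^{n_0}$ occurs in $P_\Pi$.

(a) The image of $I$ in $\C[R_1,R_2]$ is stable under $\ell_1=R_2\,\partial/\partial R_1$. A common zero with $R_2\neq0$ would thus give a whole line of zeros with $R_2$ fixed, which $P_\Pi$ excludes. So the only common zero is the origin.

(b) For $f\in\Lambda_D$ and $n\ge1$, Euler's identity gives $\iota(\ell_nf)=(D-\tau\partial_\tau)\iota(f)$. Applying $\ell_n\ell_1^k$ to $P_\Pi$ shows that $\prod_{i=0}^k(n_0+i-\tau\partial_\tau)\iota(P_\Pi)\in\mathfrak I$ for all $k\ge0$. Linear combinations give $\tau^nQ_n\in\mathfrak I$ for $n<n_0$.

The polynomial $Q_0$ has simple roots on $\mathcal C$, a double root at $0$, and no others. The polynomial $Q_1$ has a simple root at $0$. Finally, for $\nu\subset\Pi$, $[\theta c]_\nu\ne0$ exactly when $\nu$ avoids the box in row $j+1$ and column $i+1$. There is a unique largest such $\nu$, and it has $n_0-n_c$ boxes. Hence $Q_{n_c}(c)\neq0$.
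\end{proof}

By (\ref{top}) and induction on the degree, every $f\in\A$ can be written as
\begin{equation}\label{dec}
f=f_0(\pi_1)+\sum_n\sN_ng_n+f^*,\qquad f^*\in I^*,
\end{equation}
where $f_0$ has coefficients in $\C[\sigma,\mu]$ and degree less than $n_0$ in $\pi_1$. No term has larger degree than $f$. This can be arranged whether or not $\sigma,\mu$ are counted in the degree.

\begin{proposition}\label{prop:exist}
For $\theta=p/q$ there is a uniform recurrence of order at most $N(p,q)$.
\end{proposition}
\begin{proof}
We work over $K$ and do not count $\sigma,\mu$ in degrees. Sequences that agree for large $k$ are identified, and $\mathsf S$ denotes the shift $k\mapsto k+1$. Let $\mathcal U_D$ be the $K$-span of the sequences $V(f)$ with $\deg f\le D$ and $\mathsf SV(\pi_1^i)$ with $i<n_0$. By (\ref{V}), (\ref{VI}) and (\ref{dec}),
\begin{equation}\label{shift}
\mathsf SV(f)\in\mathcal U_{\deg f+1}.
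\end{equation}
Apply this to $f=\sN_n(\pi_{n'}g)-\sN_{n'}(\pi_ng)$, whose leading terms cancel. It shows that the surjection $K\otimes\Lambda_D\to\mathcal U_D/\mathcal U_{D-1}$ induced by $R_n\mapsto\pi_n$ kills
\[
(R_{n+1}R_{n'}-R_{n'+1}R_n)g,\qquad n,n'\ge2 .
\]
These elements span the kernel of $\iota$ on $\Lambda_D$. The surjection also kills $I_D$, so it factors through $K\otimes\iota(\Lambda_D)/\iota(I_D)$.

Assign to $(v+\tau)^iv^j$ the weight $i+2j$. The space $\iota(\Lambda_D)$ is spanned by $(v+\tau)^D$ and the monomials with $j\ge1$ of weight at most $D$. By Lemma~\ref{lem:ideal}(a), a monomial of weight $D'\ge D_0$ is congruent modulo $\iota(I_{D'})$ to a combination of monomials of smaller weight with $j\ge1$. Also $v\,\iota(I_{D'})\subset\iota(I_D)$ for $D\ge D'+2$. Hence, for large $D$, the quotient $\iota(\Lambda_D)/\iota(I_D)$ is spanned by a fixed finite set $\mathcal S$ of multiples of $v$.

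For large $D$, the space $(\mathcal U_D+k\,\mathcal U_D)/\mathcal U_D$ is therefore spanned by the image of $(v+\tau)\mathcal S$. Modulo $\mathfrak I$, this set spans a space of dimension at most $\sum_cn_c$, by Lemma~\ref{lem:ideal}(b). The finitely many relations involved lie in $\iota(I_{D+1})$ for large $D$. Thus
\[
\dim(\mathcal U_D+k\,\mathcal U_D+\dots+k^n\mathcal U_D)\le\dim\mathcal U_D+nN(p,q)\qquad(n\ge1).
\]
Letting $n\to\infty$ shows that the $K(k)$-span of $V(\A)$ has dimension at most $N(p,q)$.

By (\ref{shift}), the $K[k]$-module generated by $\mathsf SV(\A)$ has finite dimension over $K$ modulo the $K$-span of $V(\A)$. It is therefore torsion modulo that span, so the $K(k)$-span of $V(\A)$ is stable under $\mathsf S$. Hence the sequences $\mathsf S^iV(1)$, $0\le i\le N(p,q)$, are linearly dependent over $K(k)$. Clearing denominators gives (\ref{rec}) for generic $a$, and for all $a$ by continuity.
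\end{proof}

\subsection{Scaling limit and further solutions of the loop equations}\label{sec:limit}
By (\ref{ratio}), the average of $g\in\Lambda_D$ is a polynomial in $\sigma$ over $\C(\mu)$ of degree at most $2D$. Let $\langle g\rangle$ be the coefficient of $\sigma^{2D}$, and put $u=\mu-\epsilon/2$.

\begin{lemma}\label{lem:limit}
Let $\theta>0$ be arbitrary. If $w_n=w$ for all even $n$, then
\begin{equation}\label{Phi}
\Big\langle\exp\Big(-\sum_{n\ge1}\frac{w_nR_n}{n\xi^n}\Big)\Big\rangle=e^{w_1/(2\theta\xi)}\Phi_w(\xi^{-2}),\qquad
\Phi_w(z)=\sum_\lambda\frac{[-w]_\lambda\,(z/16)^{|\lambda|}}{h_\lambda h'_\lambda\,[u+\epsilon]_\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
Homogeneity gives $\langle R_1g\rangle=-\langle g\rangle/2\theta$. Let $\nabla_i=\partial_i+(a-1)/x_i$ and $n\ge1$. Integration by parts, together with Lemma~\ref{lem:W} for the second line, gives
\begin{gather*}
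\E\sum_i(\nabla_i-1+2\theta A_i-\theta B_i)\,x_i^{2n+1}g=0,\\
\E\sum_i(\nabla_i-1+2\theta A_i)\,x_i^{2n}(x_i\nabla_i-x_i+2n+1-\rho_n)g=\E[U_ng].
\end{gather*}
The first line expresses $\E[R_{2n+1}g]$ by averages of degree one less, with coefficients affine in $\sigma$. Hence $\langle R_{2n+1}g\rangle=0$. Adding the two lines gives
\[
\E\Big[\Big(\ell_{2n}+\frac\theta2\sum_{l=1}^{2n-1}(-1)^lR_lR_{2n-l}+(u+n\epsilon)R_{2n}\Big)g\Big]=\E[\mathcal Qg],
\]
where $\mathcal Q=\sum_i(\nabla_i+2\theta A_i)x_i^{2n}(x_i\nabla_i+2n+1-\rho_n)-U_n$. On $\Lambda$, this operator raises degrees by $2n-1$ and is quadratic in $\sigma$. Its $\sigma^2$ coefficient is a constant multiple of $R_{2n-1}$.

Take leading coefficients in $\sigma$. For polynomials $g$ in $\tilde R_n=R_{2n}/2$ we get
\begin{equation}\label{whit}
\langle\sL_{-n}g\rangle=\frac{\delta_{n,1}}{16\theta}\langle g\rangle,\qquad
\sL_{-n}=\sum_{k\ge1}k\tilde R_{k+n}\frac{\partial}{\partial\tilde R_k}+\theta\sum_{l=1}^{n-1}\tilde R_l\tilde R_{n-l}+(u+n\epsilon)\tilde R_n,
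\end{equation}
with the constant fixed by (\ref{R2}). These Virasoro constraints have a unique solution with $\langle1\rangle=1$, namely $\langle P_\lambda(\tilde R)\rangle=16^{-|\lambda|}/(h_\lambda[u+\epsilon]_\lambda)$; see~\cite{MMS} and~\cite[Section 2]{BCD}. Now use (\ref{G}).
\end{proof}

We return to $\theta=p/q$.

\begin{lemma}\label{lem:vir}
Let $w=p'-\theta q'$ with $0\le p'\le p$, $0\le q'\le q$ and $(p',q')\ne(0,0)$. Let $H$ be the monic operator in $z\partial_z$ of least order over $\C(u,z)$ such that
\[
H\Phi_w=0\quad\text{if }w\neq0,\qquad\qquad H\,\partial_w\Phi_w|_{w=0}\in\C(u,z)\quad\text{if }(p',q')=(p,q).
\]
Then $H$ has order $(p'+1)(q'+1)$ and polynomial coefficients. Its exponents at $z=0$ are
\[
\gamma_{ij}=(i-\theta j)(u+i-\theta j)/\theta,\qquad 0\le i\le p',\quad 0\le j\le q'.
\]
\end{lemma}
\begin{proof}
Put $\Delta(u)=(u^2-\epsilon^2)/4\theta$. The $\sL_{-n}$ belong to the Fock representation of the Virasoro algebra with central charge $1-6\epsilon^2/\theta$ and highest weight $\Delta(u)$. In the Verma module of weight $\Delta'=\Delta(u+2i-2\theta j)$, let $\mathsf v_0$ be the highest vector. Define $\mathsf v_n$ of level $n$ by
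\[
\sL_k\mathsf v_n=\big(\Delta'+n-k+k\Delta(w+\epsilon)-\Delta(u+w)\big)\mathsf v_{n-k},\qquad k\ge1 .
\]
The rule (\ref{whit}) defines a functional on this module, and $\Phi^{ij}=z^{\gamma_{ij}}\sum_n\langle\mathsf v_n\rangle z^n$ is an irregular conformal block. For $i=j=0$ the free field vertex operator gives $\sum\mathsf v_nz^n=\exp(-w\sum\tilde R_nz^n/n)$, so $\Phi^{00}=\Phi_w$. We use three standard facts~\cite{BPZ,FF,IK}.
\begin{itemize}
\item[(i)] The Gram determinant at level $n$ is a nonzero constant times $\prod_{rs\le n}(\Delta'-\Delta(s-\theta r))^{\mathrm{par}(n-rs)}$, where $r,s\ge1$ and $\mathrm{par}$ counts partitions.
\item[(ii)] At $\Delta'=\Delta(s-\theta r)$, the singular vectors of level $rs$ are the multiples of one vector $\chi=(\sL_{-1}^{rs}+\cdots)\mathsf v_0$. Its pairing with $\mathsf v_{rs}$, as prescribed by the recursion above, is a nonzero constant times
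\[
\prod_\pm\prod_{k=0}^{s-1}\prod_{l=0}^{r-1}\big(u+w\pm(w+\epsilon)+s-1-2k-\theta(r-1-2l)\big).
\]
\item[(iii)] The weight $\Delta(w+\epsilon)$ is degenerate at level $(p'+1)(q'+1)$. All $\Phi^{ij}$ solve the resulting null vector equation $\hat H\Phi=0$. The operator $\hat H$ is monic of that order, has exponents $\gamma_{ij}$, and has coefficients polynomial in $u$, $z$, $\theta^{\pm1}$.
\end{itemize}
Thus $H$ is a right factor of $\hat H$. For $w=0$ this follows by differentiating $\hat H\Phi_w=0$ in $\theta$ along $w=p-\theta q$, since $\Phi_0=1$. It remains to show that $H$ has all the exponents $\gamma_{ij}$, with multiplicity.

Clear denominators and write $H=\sum_{n\ge0}z^nH_n(z\partial_z,u)$ with $H_0\ne0$. Suppose that $H$ annihilates a series $z^\gamma\sum C_nz^n$, up to finitely many terms. If $n$ is large and $C_n$ is the first coefficient with a pole at $u=u_0$, then $H_0(\gamma+n,u)$ vanishes at $u_0$ at least to the order of that pole.

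Let $1\le j\le q'$ and $u_0=\theta j-s$ with $s$ large. In (\ref{Phi}) the first pole occurs at $n=js$ and comes only from the rectangle with $j$ rows and $s$ columns. Its numerator $[-w]_\lambda$ is nonzero, or has a simple zero if $w=0$. Since $js=\gamma_{0j}(u_0)$ for infinitely many $u_0$, the exponent $\gamma_{0j}$ is a root of $H_0$. Rectangles with $i$ columns give $\gamma_{i0}$ in the same way. These exponents differ from all others by nonconstant functions of $u$. So $H$ annihilates $\Phi^{0j}$ and $\Phi^{i0}$.

Next let $i,j\ge1$, with $j<q$ or $i=p$. Consider $\Phi^{i0}$ at $u_0=\theta j-s-2i$, where $s$ is a large multiple of $p$. The vanishing factors in (i) have labels $(j+qn,s+pn)$ with $n\ge0$, and $(qn-j,pn-s)$ with $n>s/p$. Hence the Gram matrix first degenerates at level $js$. Its kernel is spanned by $\chi$, and its determinant has a zero of order $1$ if $j<q$ and of order $2$ if $j=q$. The inverse matrix has a pole of that order, with leading coefficient proportional to $\chi\otimes\chi$. We have $\langle\chi\rangle\ne0$, and the factors in (ii) are twice
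\[
(p'-i-k)-\theta(q'-l)\qquad\text{and}\qquad\theta(l+1)-(i+k+1),\qquad k\geq0,\quad 0\le l<j .
\]
The first is nonzero because $i\ge1$. The second can vanish only if $j=q$ and $i<p$. So $\langle\mathsf v_{js}\rangle$ has a pole of the same order. As $\gamma_{i0}+js-\gamma_{ij}$ has a simple zero at $u_0$, the exponent $\gamma_{ij}$ is a root of $H_0$. For $(i,j)=(p,q)$, the root $\gamma_{pq}=\gamma_{00}=0$ is double.

The case $j=q$, $1\le i<p$ is symmetric. One uses $\Phi^{0q}$ at $u_0=\theta r-i+2p$, with $r$ a large multiple of $q$. Finally, if $w\ne0$, then $\Phi_w$ itself supplies $\gamma_{00}$. Hence $H=\hat H$.
\end{proof}

Separating even and odd parts shows that $H$ remains minimal over $\C(u,\xi)$, where $z=\xi^{-2}$. Write $\partial=d/dx$ and $\vartheta=x\partial$.

\begin{proposition}\label{prop:inst}
For each $c\in\mathcal C$, let $\gamma_c=c(\mu-\epsilon)-\frac32\theta c^2$. There is a $\C[\sigma,\mu]$-linear map $\phi_c:\A\to e^{-cx}x^{\gamma_c}K((1/x))$ with
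\begin{equation}\label{phic}
\phi_c(\sM_ng)=x\phi_c(\sN_ng),\qquad \phi_c(\pi_1g)=-\vartheta\phi_c(g),\qquad\phi_c(I^*)=0 .
\end{equation}
Moreover $F_c:=\phi_c(1)=e^{-cx}x^{\gamma_c}f_c(x)$ with $f_c=1+O(1/x)$. As $\sigma\to\infty$, the series $f_c(\sigma^2\xi)$ tends coefficientwise to $e^{3c/(2\xi)}\Phi_{\theta c}(\xi^{-2})$, with $u$ replaced by $u-\theta c$.
\end{proposition}
\begin{proof}
We construct the map for configurations with $m'$ eigenvalues above $x$, and then set $m'=c$. At first $w$ and $\theta$ are free.

Let $\D_f$ be the Sekiguchi differential operator with $\D_f\Omega_\lambda=f(\lambda)\Omega_\lambda$. By (\ref{Gbal}) and (\ref{res}), $\D_{\sM_ng}G-x\D_{\sN_ng}G$ equals $\mathcal O\D_gG$ for even $n$ and $x\mathcal O\D_gG$ for odd $n$. Here $\mathcal O$ is $\D_{\sM_n1}$ or $-\D_{\sN_n1}$, respectively, plus the first or second operator in (\ref{pieri}) with its $i$-th term multiplied by a polynomial in $\zeta_i$. Such weights arise from iterated commutators with $\D_{\pi_2}$, so $\mathcal O$ is a differential operator.

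The sums in the proof of Proposition~\ref{prop:loop}, taken with $\lambda$ or $\nu$ fixed, state that $\E[\mathcal Of]=0$ for all symmetric polynomials $f$. For large $a$ and $\theta$ we may integrate by parts. An exponentially decaying function is determined by its moments, so the adjoint of $\mathcal O$ annihilates (\ref{BH}).

For $x>0$, let $G'$ be $\prod|1-x_i/x|^w$ times the indicator that exactly $m'$ variables exceed $x$. For large $w$ it is smooth enough to give $\E[\mathcal O\D_gG']=0$. Hence $f\mapsto\E[\D_fG']$ satisfies the first relation in (\ref{phic}), and it satisfies the second by homogeneity. We evaluate it by
\begin{equation}\label{binom}
\D_{P^*_\nu}G=[-w]_\nu\,G\,P_\nu\Big(\frac{x_1}{x-x_1},\dots,\frac{x_m}{x-x_m}\Big).
\end{equation}
For $w\in-\theta\mathbb N$ this is the binomial formula of~\cite{OO} inserted in the Cauchy identity. It extends to all $w$ by polynomiality, and it also holds for $G'$.

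Write the large variables as $x+t_i$, keep the name $x_l$ for the others, and let $x\to\infty$. Up to a constant, the asymptotic expansion of $\E[\D_{P_\nu^*}G']$ is $e^{-m'x}x^{\gamma_{m'}-m'w}[-w]_\nu$ times the termwise average of
\begin{equation}\label{inst}
P_\nu\prod_i\Big(1+\frac{t_i}x\Big)^{a-1}\prod_{i<j}\Big(1+\frac{t_i+t_j}{2x}\Big)^{-\theta}\prod_l\Big(1-\frac{x_l}x\Big)^w\prod_{i,l}\frac{(1+(t_i-x_l)/x)^{2\theta}}{(1+(t_i+x_l)/x)^{\theta}},
\end{equation}
with $P_\nu$ as in (\ref{binom}). The $x_l$ follow (\ref{BH}) with $m-m'$ variables. Independently, the $t_i$ have weight $\prod t_i^we^{-t_i}\prod|t_i-t_j|^{2\theta}$.

Integration by parts removes positive power sums of the $t_i$, with coefficients polynomial in $m',w,\theta$. The remaining averages are given by Kadell's formula~\cite{Kadell},
\begin{equation}\label{neg}
\E[P_\lambda(1/t_1,\dots,1/t_{m'})]=\frac{(-1)^{|\lambda|}[\theta m']_\lambda}{h_\lambda[-w]_\lambda}.
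\end{equation}
All coefficients are therefore rational in $m',\sigma,\mu,w,\theta$, and the two relations hold identically.

Now set $\theta=p/q$ and $m'=c$. Then (\ref{neg}) vanishes for $\lambda\supset\Pi$, and otherwise has at most a simple pole at $w=0$. Negative powers occur only if $\nu\ne\emptyset$. In that case $[-w]_\nu$ vanishes at $w=0$, and it does so at least twice if $\nu\supset\Pi$. So the limit $w\to0$ exists and satisfies (\ref{phic}).

Finally put $\nu=\emptyset$ and $x=\sigma^2\xi$ in (\ref{inst}). Since $a,m=O(\sigma)$, all terms containing a $t_i$ vanish as $\sigma\to\infty$. What remains is $\langle\prod_l(1-x_l/\xi)^{2\theta c}(1+x_l/\xi)^{-\theta c}\rangle$ with parameter $\mu-\theta c$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\subsection{Minimal order of the recurrence relation}\label{sec:min}
Let $\phi(f)=\sum_{k\ge1}V_k(f)x^{-k}$ and $F=\phi(1)$. Let $L$ be the monic differential operator of least order over $K(x)$ with $LF\in K(x)$. It exists by Proposition~\ref{prop:exist}. Let $\fo=\C[[1/x,\sigma/x,\mu/x]]$, with maximal ideal $\fm$ and fraction field $\F\subset K((1/x))$. The degree now counts $x$, $\sigma$, $\mu$ and $\vartheta$ with weight one.

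\begin{proposition}\label{prop:factor}
For every $c\in\mathcal C$, the operator $L$ has a monic right factor $L_c\in\fo[\partial]$ with $L_c\equiv(\partial+c)^{n_c}$ modulo $\fm$.
\end{proposition}
\begin{proof}
\emph{Step 1: construction of $L_c$.} Let $\mathcal N$ be the quotient of $\A[x^{\pm1}]$ by the $\C[\sigma,\mu,x^{\pm1}]$-span of $I^*$ and of all $\sM_ng-x\sN_ng$. The rule $\vartheta(x^if)=x^i(i-\pi_1)f$ preserves these relations, because $\pi_1^\pm=\pi_1\pm1$. Both $\phi_c$ and $\phi$ factor through $\mathcal N$, the latter modulo $K(x)$.

Let $\mathcal L\subset\F\otimes\mathcal N$ be the $\fo$-span of the elements $x^{-\deg f}f$. It is stable under $\partial$. It is finitely generated, by Lemma~\ref{lem:ideal}(a), (\ref{top}) and induction on the degree. The space $\mathcal L/\fm\mathcal L$ is a quotient of $\C[v,\tau]/\iota(I)$, on which $\partial$ acts as $-(v+\tau)$ and $\tau$ is nilpotent.

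Since $\partial\fm^n\subset\fm^{n+1}$, the generalized eigenspaces of $\partial$ on $\mathcal L/\fm^n\mathcal L$ are $\fo$-submodules. In the limit $n\to\infty$ they give $\mathcal L=\mathcal L_c\oplus\mathcal L'$, where $\mathcal L_c$ belongs to the eigenvalue $-c$. The same decomposition applies, compatibly, to every $\partial$-stable submodule.

By Lemma~\ref{lem:ideal}(b) and Nakayama's lemma, the component of $1$ in $\mathcal L_c$ is killed by a monic $L_c\equiv(\partial+c)^n$ with $n\le n_c$. Apply Nakayama's lemma also to the submodule of $\mathcal L'$ generated by $L_c1$. This gives a monic $L'\in\fo[\partial]$ with $L'L_c1=0$, whose reduction does not vanish at $-c$.

The minimal annihilator of $1$ is unchanged when scalars are extended from $K(x)$ to $\F$. Hence $L$ is a right factor of $L'L_c$. Also $L'$ is injective on $e^{-cx}x^{\gamma_c}K((1/x))$, so $L_cF_c=0$.

\emph{Step 2: structure of $L_c$.} The substitution $x=\sigma^2\xi$ embeds $\fo[x]$ in $\C[\mu,\xi^{\pm1}]((1/\sigma))$. Given a nonzero operator over $\F$ that kills $f_c$, clear denominators and take its leading coefficient in $\sigma$. The result kills the limit in Proposition~\ref{prop:inst}. For $c=j-i/\theta$ we have $\theta c=(p-i)-\theta(q-j)$, so its order is at least $n_c$ by Lemma~\ref{lem:vir}. Thus $n=n_c$, and $L_c$ is the minimal annihilator of $F_c$ over $\F$.

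Apply this argument to $\mathcal P=x^{n_c-\gamma_c}e^{cx}L_c\,e^{-cx}x^{\gamma_c}$, which is monic in $\vartheta$. Its leading part in $\sigma$ must contain $\vartheta^{n_c}$, so it is the coefficient of $\sigma^0$. Hence $\mathcal P$ contains no positive powers of $x$, and its $x^0$ term is free of $\sigma$:
\[
\mathcal P=\sum_{n\ge0}x^{-n}\mathcal P_n(\vartheta),\qquad \deg\mathcal P_n\le n_c+n .
\]
The roots of $\mathcal P_0$ are $-2$ times the exponents in Lemma~\ref{lem:vir}, taken at $u-\theta c$. One of them is $0$, and their coefficients of $\mu$ are distinct.

Write $\vartheta f_c/f_c=\sum_{n\ge1}b_nx^{-n}$. In the coefficient of $x^{-n}$ in $f_c^{-1}\mathcal Pf_c=0$, the unknown $b_n$ is multiplied by $-\mathcal P_0(-n)/n$, which has degree exactly $n_c-1$. Induction gives $\deg b_n\le n+1$.

It follows that $\vartheta F_c/F_c$ is an element of degree one of the complete field
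\[
\mathbb K=\C(\sigma/\mu)((\mu/x))((1/\mu))\supset\F .
\]
Define the \emph{symbol} of an operator over $\mathbb K$ as its top-degree part, with $\vartheta$ treated as a commuting variable. Symbols are multiplicative. By Hensel's lemma, a simple root of the symbol lifts to a unique right factor $\vartheta-b$. By the above, the symbol of $L'L_c$ has exactly one root of the form
\begin{equation}\label{root}
-cx+c\mu+O(1/x).
\end{equation}
This root is simple, and its lift is $b=\vartheta F_c/F_c$.

\emph{Step 3: a root of the symbol of $L$.} Start with $f^{(0)}=\pi_1^{n_0}$. Decompose $f^{(k)}$ as in (\ref{dec}) and put $f^{(k+1)}=\sum_n\sM_ng_n$, so that $\deg f^{(k)}\le n_0+k$. By (\ref{V}), $\phi(\sN_ng)=x^{-1}\big(\phi(\sM_ng)+V_1(\sN_ng)\big)$. Here $V_1(f)$ is $d$ times the value of $f$ at a single box. Therefore
\[
L_0=(-\vartheta)^{n_0}-\sum_{k\ge0}x^{-k}f_0^{(k)}(-\vartheta)
\]
has coefficients in $\fo[x]$ and satisfies $L_0F\in\fo[x]$.

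By Lemma~\ref{lem:limit}, $F(\sigma^2\xi)$ tends to $-1/(2\theta\xi)-\partial_w\Phi_w|_{w=0}$. The argument of Step 2, with $(p',q')=(p,q)$, shows that no nonzero operator over $\F$ of order less than $n_0$ maps $F$ into $\F$. So $L_0$ is a right factor of $L$.

Let $y_1=\mu+O(1/x)$, $y_2=x+O(1/x)$ and $y_3=-\mu+O(1/x)$ be the roots of
\begin{equation}\label{cubic}
y(y^2-\sigma^2)=x(y^2-\mu^2).
\end{equation}
By (\ref{top}), the substitution $\pi_n=c(y_1^n-y_3^n)$ kills the top-degree part of $\sM_ng-x\sN_ng$. It also kills the top-degree parts of $I^*$. To see this, take $j$ of the $\xi$'s and $i$ of the $\eta$'s in (\ref{super}) equal to $y_1-\mu$, and the rest equal to $y_3-\mu$. Applying the substitution to the iteration above shows that $-c(y_1-y_3)$ is a root of the symbol of $L_0$, hence of $L$.

\emph{Step 4: Galois conjugation.} The cubic (\ref{cubic}) is generic over $\C(x,\sigma^2,\mu^2)$. Adjoining $\sigma$ and $\mu$ does not adjoin the square root of its discriminant, so its Galois group over $K(x)$ is $S_3$. The symbol of $L$ has coefficients in $K(x)$. It therefore also vanishes at $-c(y_2-y_1)$, which has the form (\ref{root}).

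Since $L$ is a right factor of $L'L_c$, this root is simple for $L$ as well. Its lift for $L$ is a lift for $L'L_c$, so it equals $\vartheta F_c/F_c$. Hence $LF_c=0$, and $L_c$ is a right factor of $L$ by Step 2.
\end{proof}

\begin{theorem}\label{main}
The spectral moments of the Bures-Hall $\beta$-ensemble (\ref{BH}) satisfy a uniform recurrence (\ref{rec}) if and only if $\beta$ is rational. If $\beta=2p/q$ with $p,q$ coprime, the least possible order is
\[
N(p,q)=\binom{p+2}{2}\binom{q+2}{2}-(p+1)(q+1)-1 .
\]
The recurrence holds for all complex $k$ with $\operatorname{Re}k>-\alpha-1$.
\end{theorem}
\begin{proof}
Let $\beta=2p/q$. Proposition~\ref{prop:exist} gives a recurrence of order at most $N(p,q)$. The function $\kappa(R_k)\Gamma(d)/\Gamma(d+k)=\E\sum_i(x_i/R_1)^k$ is analytic and bounded for $\operatorname{Re}k\ge0$. After division by $\Gamma(d+k)$, the left side of (\ref{rec}) is thus polynomially bounded and vanishes at all large integers. By Carlson's theorem, used as in~\cite{CMOS}, it vanishes identically.

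Conversely, a recurrence of order $N$ shows that $\sum_ig_i(-\vartheta)x^i\vartheta$ maps $F$ into $K(x)$. This operator is therefore a left multiple of every $L_c$. Write it in terms of $x$ and $\partial$. The coefficient of the highest power of $x$ is a polynomial in $\partial$ whose exponents lie in a range of length $N$, so it has at most $N$ nonzero roots. By Proposition~\ref{prop:factor} it is divisible by $\prod_{c\in\mathcal C}(\partial+c)^{n_c}$. Hence $N\ge N(p,q)$.

Now let $\beta$ be irrational. By (\ref{Phi}), $-\langle R_{2n}\rangle/2n$ is the coefficient of $z^n$ in $\partial_w\Phi_w|_{w=0}$. For each factorization $n=rs$ it has a pole at $u=\theta r-s$, because only the rectangle with $r$ rows and $s$ columns is singular there. These points are distinct. A common denominator of $\kappa(R_1),\dots,\kappa(R_{2n})\in K$ therefore has degree at least
\[
\#\{(r,s):rs\le n\}\sim n\ln n .
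\]
A recurrence (\ref{rec}) would give a common denominator of degree $O(n)$, namely a fixed polynomial times a product of values of $g_N$. This is a contradiction.
\end{proof}

Since $N(1,1)=4$, the relation of~\cite{WHW} cannot be shortened. The minimal order is $11$ for $\beta=1,4$ and $21$ for $\beta=2/3,6$. The proof of Proposition~\ref{prop:exist} produces the coefficients by a finite elimination from (\ref{V}) and (\ref{VI}). We do not give a closed form for them.

\section{Application to entanglement entropy}\label{sec:app}
Let $T_k=\sum_ix_i^k\ln x_i$. The von Neumann entropy and the quantum purity of the normalized state are
\[
S=-\sum_i\frac{x_i}{R_1}\ln\frac{x_i}{R_1},\qquad \mathrm P=\frac{R_2}{R_1^2}.
\]
With $\psi_0$ the digamma function, independence of the trace gives
\begin{equation}\label{conv}
\kappa(S)=\psi_0(d+1)-\frac{\kappa(T_1)}{d},\qquad \kappa(\mathrm P)=\frac{\kappa(R_2)}{d(d+1)} .
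\end{equation}

\begin{proposition}
For $\beta=2p/q$ and $\operatorname{Re}k>-\alpha-1$, the coefficients $g_i$ of Theorem~\ref{main} satisfy
\begin{equation}\label{Trec}
\sum_{i=0}^{N(p,q)}g_i\,\kappa(T_{k+i})=-\sum_{i=0}^{N(p,q)}\frac{\partial g_i}{\partial k}\,\kappa(R_{k+i}).
\end{equation}
For every $\beta>0$, the average purity is
\begin{equation}\label{purity}
\kappa(\mathrm P)=\frac{2\beta d+2t^2+(2-\beta)t+\beta}{4t(d+1)},\qquad t=2\alpha+3+\beta(m-1).
\end{equation}
\end{proposition}
\begin{proof}
Theorem~\ref{main} allows (\ref{rec}) to be differentiated in $k$, which gives (\ref{Trec}). Inserting (\ref{R2}) in (\ref{conv}) gives (\ref{purity}).
\end{proof}

Relation (\ref{Trec}) extends the entropy recurrence of~\cite{WHW} to all rational $\beta$. For $\beta\ne2$ we have not evaluated its initial values, so no closed formula for $\kappa(S)$ is claimed. For $\beta=2$, formula (\ref{purity}) is the result of~\cite{SK,Wei}. For real Bures states, where $\beta=1$ and $\alpha=-1/2$, it reads
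\[
\kappa(\mathrm P)=\frac{5m^2+11m+8}{2(m+1)(m^2+m+4)} .
\]

\end{document}
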